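\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\scal}{\text{\rm scal}}
\newcommand{\Ric}{\text{\rm Ric}}
\newcommand{\id}{\text{\rm id}}
\newcommand{\dist}{\text{\rm dist}}
\newcommand{\dv}{\text{\rm div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Def}{\mathcal{D}}

\begin{document}

\title[Weyl curvature pinching and positive isotropic curvature]{The sharp exponent in Weyl curvature pinching for Ricci flow with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Ricci flow on a compact manifold of dimension $n \geq 5$ which has positive isotropic curvature and contains no non-trivial incompressible $(n-1)$-dimensional space form. We prove that the Weyl tensor satisfies $|W| \leq C \, \scal^{1-\delta}$ for every $\delta < \frac{2}{n-2}$. Unless the flow becomes round, the same bound holds for the distance from the curvature tensor to the set of rotationally symmetric curvature tensors. We also show that both estimates fail for every $\delta > \frac{2}{n-2}$.
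\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the shape of the curvature tensor near a singularity of the Ricci flow with positive isotropic curvature. We begin by fixing terminology.

\begin{definition}
(i) An algebraic curvature tensor $R$ has positive isotropic curvature if $R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0$ for all orthonormal four-frames. The closure of the set of these tensors is the cone PIC. The cone PIC2 consists of the tensors with nonnegative complex sectional curvature. \\
(ii) We write $\mathcal{S}$ for the set of rotationally symmetric curvature tensors, that is, tensors of the form $(a \, \id + b \, e \otimes e) \owedge \id$ with $a,b \in \mathbb{R}$ and $e$ a unit vector. Here $\owedge$ is the Kulkarni-Nomizu product.
\end{definition}

Every tensor in $\mathcal{S}$ has vanishing Weyl part. For $n \geq 5$, the curvature tensors fixed by the stabilizer $SO(n-1)$ of $e$ are exactly those in (ii).

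Let $g(t)$ be a Ricci flow on a compact manifold with positive isotropic curvature. For $n \geq 12$, Brendle \cite{Brendle-PIC} proved the pinching estimates
\begin{equation}
\label{known}
R - \theta \, \scal \, \id \owedge \id \in \text{\rm PIC}, \qquad R + \psi(\scal) \, \id \owedge \id \in \text{\rm PIC2},
\end{equation}
together with a lower bound for the sum of the two smallest Ricci eigenvalues. Here $\theta>0$ is small and $\psi(s)=o(s)$. These estimates were extended to $n \geq 9$ by Chen \cite{Chen}, to $n=8$ by Cho \cite{Cho}, and to all $n \geq 5$ by Brendle and Tsiamis \cite{Brendle-Tsiamis}. They are not sharp on the cylinder, and they allow the Weyl tensor to be comparable to the scalar curvature. The resulting singularity models are rotationally symmetric, by work of Brendle and Naff \cite{Brendle-Naff} and of Brendle, Daskalopoulos, Naff, and \v{S}e\v{s}um \cite{BDNS}. By compactness, this gives $|W| = o(\scal)$, but with no rate.

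Our main result is a pinching estimate toward $\mathcal{S}$ which gains a power of the scalar curvature.

\begin{theorem}
\label{main}
Let $(M,g_0)$ be a compact connected manifold of dimension $n \geq 5$ with positive isotropic curvature which contains no non-trivial incompressible $(n-1)$-dimensional space form. Let $g(t)$, $t \in [0,T)$, be the maximal Ricci flow starting from $g_0$, and let $0<\delta<\frac{2}{n-2}$. Then there is a constant $C$, depending on $g_0$ and $\delta$, such that
\[|W| \leq C \, \scal^{1-\delta}\]
on $M \times [0,T)$. Moreover, either $g(t)$ converges after rescaling to a metric of constant curvature, or
\[\dist(R,\mathcal{S}) \leq C \, \scal^{1-\delta}\]
on $M \times [0,T)$.
\end{theorem}

The exponent cannot be increased in any dimension:

\begin{theorem}
\label{optimal}
Let $n \geq 5$ and $\delta>\frac{2}{n-2}$. There is a metric with positive isotropic curvature on $S^{n-1} \times S^1$ such that $\scal^{\delta-1} \, |W|$ is unbounded along its Ricci flow.
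\end{theorem}

We do not decide whether Theorem \ref{main} holds at the endpoint $\delta = \frac{2}{n-2}$.

The topological assumption in Theorem \ref{main} is the one in the Canonical Neighborhood Theorem of \cite{Brendle-PIC}, and it is needed only to identify the singularity models. As the conclusion is pointwise, it suffices that some finite cover of $M$ satisfy this assumption. That is the case if $\pi_1(M)$ is virtually free. According to Huang's classification \cite{Huang}, the fundamental group is always virtually free; this is stated there for $n \geq 12$, and the lower dimensions are reduced to the pinching estimate. We make no use of \cite{Huang} below.

The estimates (\ref{known}) come from closed, convex, $O(n)$-invariant sets $\mathcal{F}_t$ preserved by the Hamilton ODE $\frac{d}{dt} R = Q(R)$. Such sets cannot yield even $|W|=o(\scal)$. To see this, suppose that $\mathcal{F}_t$ contains the curvature tensor of a shrinking cylinder up to its singular time. Averaging two cylinders with orthogonal axes, we find arbitrarily large multiples of $A \owedge \id$ in these sets, where $A = \text{\rm diag}(0,0,1,\hdots,1)$. By \cite{Bohm-Wilking}, the Weyl part of $Q(A \owedge \id)$ is a non-zero multiple of the Weyl part of $A \owedge A$. The latter is non-zero, since $S^{n-2} \times \mathbb{R}^2$ is not conformally flat. Following the ODE for a short time therefore produces arbitrarily large tensors with $|W| \geq c \, \scal$.

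Our proof relies instead on approximate Killing fields. This method is due to Brendle \cite{Brendle-soliton},\cite{Brendle-3D}, and it was carried to higher dimensions in \cite{Brendle-Naff},\cite{BDNS}. From these papers we take the heat equation for vector fields, the mode analysis of the Lichnerowicz equation on the cylinder, the barrier $\Ric-\lambda g$, and the division into a neck improvement and a cap improvement. There, the symmetry of an ancient solution is improved by a fixed factor, and iteration makes it exact. Here the flow is neither ancient nor symmetric. We have to identify the precise rate of improvement on a neck, and to show that nothing is lost on the caps. Power rates of convergence toward symmetry were previously obtained by Huisken \cite{Huisken} near the round sphere, and by Isenberg, Knopf, and \v{S}e\v{s}um \cite{IKS} for warped Berger metrics in dimension $4$.

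In Section \ref{models}, we define a scale-invariant measure $\Def$ of the failure of rotational symmetry. In Section \ref{linearization}, we relate bounds for $\Def$ to solutions of the linearized flow on a singularity model. Sections \ref{neck} and \ref{cap} treat the cylinder and the Bryant soliton. Theorem \ref{main} is proved in Section \ref{proof.main}, and Theorem \ref{optimal} in Section \ref{proof.optimal}. Two standard facts are recorded in the appendix. Throughout, we put
\[m=n-1, \qquad N = \frac{n(n-1)}{2}, \qquad \delta_0 = \frac{2}{n-2} = \frac{2}{m-1}.\]

\section{The singularity models and the symmetry defect}
\label{models}

Positive isotropic curvature enters our argument only through the following known result.

\begin{theorem}[cf. \cite{Brendle-PIC},\cite{Brendle-Naff},\cite{Brendle-Tsiamis}]
\label{blowup}
Let $g(t)$ be as in Theorem \ref{main}. Then one of the following holds.
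\begin{itemize}
\item[(i)] The normalized flow converges smoothly to a metric of constant positive curvature.
\item[(ii)] Whenever $\scal(x_j,t_j) \to \infty$, a subsequence of the flows, rescaled around $(x_j,t_j)$ by the factor $\scal(x_j,t_j)$, converges smoothly to a shrinking round cylinder $S^{n-1} \times \mathbb{R}$ or to a Bryant soliton.
\end{itemize}
\end{theorem}

\textbf{Proof.}
By Theorem 7.2 and Corollary 6.15 in \cite{Brendle-PIC}, a subsequence converges to a complete non-flat ancient solution which has bounded curvature and is noncollapsed, weakly PIC2, and uniformly PIC. The assumption $n \geq 12$ is needed there only for the pinching estimate, which \cite{Brendle-Tsiamis} supplies for $n \geq 5$.

A compact limit is not a quotient of the cylinder, since it is noncollapsed. It is therefore strictly PIC2 by Corollary 6.7 in \cite{Brendle-PIC}. Then $g(t_j)$ is strictly PIC2 for large $j$, and (i) holds by \cite{Brendle-Schoen}. By \cite{Brendle-Naff}, a noncompact limit is a Bryant soliton, a cylinder, or a quotient of a cylinder. A non-trivial quotient would give a non-trivial incompressible space form in $M$, by Theorem A.1 in \cite{Brendle-surgery}. \\

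We normalize the cylinder so that $\scal=1$ at time $0$, and the Bryant soliton so that $\scal=1$ at its tip. These two flows $(\Mod,g(t))$, $t \leq 0$, will be called the models. On any flow with positive scalar curvature, we write $r = \scal^{-\frac{1}{2}}$. Thus $r \geq 1$ on the models. The group $SO(n)$ acts on each model by isometries, and we denote by $K_1,\hdots,K_N$ the vector fields given by the standard basis of $so(n)$. We need three properties of the models (see \cite{Bryant} for the Bryant soliton).

\textit{(M1)} If the base point on the Bryant soliton tends to infinity, the rescaled flows and their group actions converge smoothly to the cylinder with its action. Hence the pointed models, rescaled so that $r=1$ at the base point, form a compact family.

\textit{(M2)} The models are real analytic and simply connected. By \cite{Nomizu}, a Killing field on a connected open subset of a time slice extends globally. It therefore lies in $so(n)$ on the Bryant soliton, and in $so(n) \oplus \mathbb{R} \, \partial_z$ on the cylinder. In particular, it is a Killing field at all times, and the bracket of two such fields lies in $so(n)$.

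\textit{(M3)} The Bryant soliton has positive sectional curvature. It has a potential $f$, with minimum value $1$ at the tip, such that $\Ric = \nabla^2 f$, $\scal+|\nabla f|^2=1$, and $\partial_t f = -|\nabla f|^2$. Thus $(\partial_t-\Delta) f=-1$ and $\nabla \scal = -2 \, \Ric(\nabla f)$. In particular, the tip is the only critical point of $\scal$, and it is non-degenerate. By (M1), we have $2 \, \Ric(\nabla f,\nabla f) = \partial_t \scal = (\frac{2}{m}+o(1)) \, \scal^2$ at infinity. It follows that
\begin{equation}
\label{bryant}
C^{-1} f^{-1} \leq \scal \leq C f^{-1}, \qquad \Ric \geq C^{-1} f^{-2} \, g.
\end{equation}

Given a point $(y,s)$ on a model, let $U(y,s)$ and $V(y,s)$ be the neighborhoods of the orbit of $y$ of radius $c \, r(y,s)$ and $\frac{c}{2} \, r(y,s)$, measured by $g(s)$. By (M1), we can choose $c=c(n)>0$ so small that $r(\cdot,s)$ varies by at most ten percent on $U(y,s)$. We can also choose $L=L(n) \geq 3$ such that $U(y,s) \subset B_{g(s)}(y,(L-2) \, r(y,s))$. When we work near a given point, norms are taken after rescaling the flow so that $r=1$ there. Vector fields are left unchanged by the rescaling.

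\begin{definition}
Let $(x,t)$ be a point in a Ricci flow, rescaled so that $r(x,t)=1$. We call smooth time-independent vector fields $X_1,\hdots,X_N$ on $B_{g(t)}(x,L)$ admissible if $\|X_a\|_{C^2} \leq \Lambda$ for all $a$, and the Gram matrix of the brackets $[X_a,X_b]$ in $L^2(B_{g(t)}(x,1))$ has at least $N$ eigenvalues which are $\geq \Lambda^{-1}$. The symmetry defect at $(x,t)$ is
\[\Def(x,t) = \inf \, \max_a \sup_{t' \in [t-1,t]} \|\Lie_{X_a} g(t')\|_{C^1(B_{g(t)}(x,L))},\]
where the infimum is over all admissible families.
\end{definition}

The constant $\Lambda=\Lambda(n)$ is chosen so that, at each point of each model, $K_1,\hdots,K_N$ satisfy these conditions with $\Lambda/2$ in place of $\Lambda$. This is possible by (M1), because $so(n)$ is spanned by its brackets. Consequently, $\Def$ tends to $0$ at the base points of any sequence of flows converging to a model.

\section{Linearization of the symmetry defect}
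\label{linearization}

We write $\Ric'$ for the linearization of the Ricci tensor, $\Delta_L$ for the Lichnerowicz Laplacian, and $Z(h) = \dv \, h - \frac{1}{2} \nabla \text{\rm tr} \, h$. Recall that $-2 \, \Ric'(h) = \Delta_L h - \Lie_{Z(h)} g$ and $Z(\Lie_X g) = \Delta X + \Ric(X)$. Since $\Ric'(\Lie_X g) = \Lie_X \Ric$, a time-dependent vector field $X$ on a Ricci flow satisfies
\begin{align}
\label{linear.1}
(\partial_t + 2 \, \Ric') \, \Lie_X g &= \Lie_{\partial_t X} \, g, \\
\label{linear.2}
(\partial_t - \Delta_L) \, \Lie_X g &= \Lie_{\partial_t X - \Delta X - \Ric(X)} \, g.
\end{align}
In an evolving orthonormal frame, the equation $\partial_t h = \Delta_L h$ becomes
\begin{equation}
\label{lichnerowicz}
D_t h = \Delta h + 2 \, R*h, \qquad (R*h)_{ik} = \sum_{p,q} R_{ipkq} h_{pq}.
\end{equation}

In this section, $g_j$ is a sequence of Ricci flows converging smoothly to a model. We view the $g_j$ as defined on sets which exhaust $\Mod \times (-\infty,0]$. We write $\Def_j$ for the symmetry defect of $g_j$, and we fix positive numbers $\varepsilon_j \to 0$. For a vector field $X$ and an integer $l \geq 1$, let
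\[\mu_l(X)(y,s) = \sum_{k=0}^l r^k \, |\nabla^k \Lie_X g_j|(y,s) + r^{-n} \, \bigg | \int_{SO(n) \cdot y} \langle X,\nu \rangle \bigg |.\]
Here $r=r(y,s)$, and the integral is the flux of $X$ through the orbit of $y$ with respect to $g_j(s)$. It is zero if $y$ is the tip. The flux serves to distinguish rotations from the translation $\partial_z$.

\begin{lemma}
\label{local}
Suppose that $\Def_j(y,s) \leq \varepsilon_j$. Then there are time-independent vector fields $X_{a,j}$ on $U(y,s)$ which converge smoothly to $K_a$ and satisfy
\[\mu_l(X_{a,j}) \leq C(n,l) \, \varepsilon_j \quad \text{on } U(y,s) \times [s-\tfrac{1}{2} \, r(y,s)^2,s]\]
for each $l$ and all large $j$.
\end{lemma}

\textbf{Proof.}
Rescale so that $r(y,s)=1$. Choose an admissible family with defect at most $2\varepsilon_j$, and let $X$ be one of its members. Take a smooth domain $\Omega$ with $B(y,L-1) \subset \Omega \subset B(y,L-\frac{1}{2})$. Solve $\partial_t \hat{X} = \Delta \hat{X} + \Ric(\hat{X})$ with respect to $g_j$ on $\Omega \times [s-\frac{3}{4},s]$, with $\hat{X}=X$ on the parabolic boundary.

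The difference $\hat{X}-X$ solves the same equation with the source term $Z(\Lie_X g_j) = O(\varepsilon_j)$. By the maximum principle and interior $L^p$ estimates, it is $O(\varepsilon_j)$ in $C^1$ in the interior. By (\ref{linear.2}), the tensor $\Lie_{\hat{X}} g_j$ solves the Lichnerowicz equation. Hence it is $O(\varepsilon_j)$ in every $C^l$ norm on $B(y,L-\frac{3}{2}) \times [s-\frac{1}{2},s]$, and so is $\partial_t \hat{X} = Z(\Lie_{\hat{X}} g_j)$. We now replace $X$ by the time-independent field $\hat{X}(s)$. After this, $\Lie_X g_j = O(\varepsilon_j)$ in every $C^l$ norm on $B(y,L-\frac{3}{2}) \times [s-\frac{1}{2},s]$, and the Gram matrix has changed by $o(1)$. By Lemma \ref{korn}, the new fields are bounded in every $C^l$ norm.

Next, we pass to brackets. For two of these fields $X,Y$, we have
\begin{gather*}
\Lie_{[X,Y]} g_j = \Lie_X \Lie_Y g_j - \Lie_Y \Lie_X g_j, \\
[X,Y] = \dv(X \otimes Y - Y \otimes X) - (\dv X) \, Y + (\dv Y) \, X.
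\end{gather*}
The divergence of a skew tensor has zero flux through every closed hypersurface. Therefore, $\mu_l([X,Y]) = O(\varepsilon_j)$. By (M2), all subsequential limits of the brackets lie in $so(n)$. By the condition on the Gram matrix, there are linear combinations of the brackets, with coefficients bounded by $C(n)$, which converge to $K_1,\hdots,K_N$. These are the required fields. All constants are uniform by (M1). \\

\begin{lemma}
\label{comparison}
Let $s' \in [s-\frac{1}{2} \, r(y,s)^2,s]$. Suppose that $X_{a,j} \to K_a$ smoothly on $V(y,s)$, and let $Y_j$ be a bounded sequence of vector fields on $V(y,s)$. Assume that $\mu_l(X_{a,j}) \leq \varepsilon_j$ and $\mu_l(Y_j) \leq \varepsilon_j$ on $V(y,s) \times \{s'\}$. Let $\sum_a c_{a,j} X_{a,j}$ be the orthogonal projection of $Y_j$ to the span of the $X_{a,j}$ in $L^2(V(y,s))$. Then, for large $j$,
\[\Big \| Y_j - \sum_a c_{a,j} X_{a,j} \Big \|_{C^{l+1}(V(y,s))} \leq C(n,l) \, (1+\|Y_j\|_{C^0}) \, \varepsilon_j.\]
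\end{lemma}

\textbf{Proof.}
The coefficients are bounded by $C(n) \, \|Y_j\|_{C^0}$. If the assertion fails, we obtain a diagonal sequence, with varying base points, along which the norm of the difference is much larger than $(1+\|Y_j\|_{C^0}) \, \varepsilon_j$. By (M1), we may assume that the rescaled flows converge to a model. Divide the difference by its norm. By Lemma \ref{korn}, a subsequence converges to a non-zero Killing field. This field is orthogonal to $so(n)$, and on the cylinder it has zero flux. This contradicts (M2). \\

We now patch the local fields together. Let $w$ be a positive constant multiple of $\scal^{-\delta}$ if the model is the cylinder, and of $f^{-q}$ if it is the Bryant soliton, where $\delta,q>0$.

\begin{proposition}
\label{global}
Suppose that, on each compact subset of $\Mod \times (-\infty,0]$, we have $\Def_j \leq \varepsilon_j w$ for large $j$. Fix $\tau \geq 1$. After passing to a subsequence, there are time-independent vector fields $X_{a,j}$, converging to $K_a$ smoothly on compact subsets of $\Mod$, with the following properties.
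\begin{itemize}
\item[(i)] The tensors $\varepsilon_j^{-1} \Lie_{X_{a,j}} g_j$ converge, smoothly on compact subsets of $\Mod \times [-\tau,0]$, to solutions $h_a$ of $(\partial_t+2 \, \Ric') \, h_a=0$.
\item[(ii)] There are time-dependent vector fields $Y_a$ such that $\tilde{h}_a = h_a - \Lie_{Y_a} g$ is a bounded solution of (\ref{lichnerowicz}) on $\Mod \times [-\tau,0]$.
\item[(iii)] We have $|\tilde{h}_a| \leq Cw$ at time $-\tau$, where $C$ does not depend on $\tau$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
\textit{Step 1:} We construct the fields at time $-\tau$. Choose points $y_i$ along a radial geodesic, with consecutive points at distance $\frac{c}{10} \, r(y_i,-\tau)$. On the cylinder, $i$ runs through $\mathbb{Z}$. On the Bryant soliton, $i \geq 0$ and $y_0$ is the tip. Lemma \ref{local} gives fields $X_{a,j}^i \to K_a$ on $U(y_i,-\tau)$ with $\mu_l \leq C \varepsilon_j w$. Note that $w$ varies by a bounded factor on these sets, and that $V(y_i,-\tau) \subset U(y_{i \pm 1},-\tau)$.

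Starting from $i=0$ and moving outward, we use Lemma \ref{comparison} to replace each family by linear combinations of its members. We can thereby arrange that
\[\|X_{a,j}^{i+1}-X_{a,j}^i\|_{C^{l+1}} \leq C \varepsilon_j \, w(y_i,-\tau)\]
on the region between the orbits of $y_i$ and $y_{i+1}$. For each fixed $i$, the matrix of coefficients tends to the identity as $j \to \infty$. Hence the constants do not accumulate. On each of these regions, we interpolate between the two families by a radial cutoff function. A diagonal argument gives fields $X_{a,j} \to K_a$ such that, on each compact set and for large $j$,
\begin{equation}
\label{initial}
\mu_l(X_{a,j})(\cdot,-\tau) \leq C_l \, \varepsilon_j \, w(\cdot,-\tau).
\end{equation}
The constant $C_l$ depends neither on $\tau$ nor on the compact set.

\textit{Step 2:} We show that these same fields satisfy $\mu_l(X_{a,j}) \leq C(l,\tau) \, \varepsilon_j$ on each compact subset of $\Mod \times [-\tau,0]$ for large $j$, with a constant independent of the compact set. The function $w$ is bounded on $\Mod \times [-\tau,0]$, so such a bound holds at time $-\tau$.

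Suppose that it holds at a time $s'$, and let $s = \min \{s'+\frac{1}{2},0\}$. Fix $y \in \Mod$. Since $r \geq 1$, the family given by Lemma \ref{local} at $(y,s)$ is controlled on the entire interval $[s',s]$. We apply Lemma \ref{comparison} at time $s'$. On $V(y,s)$, it expresses $X_{a,j}$ as a bounded linear combination of that family, plus a time-independent field which is $O(\varepsilon_j)$ in $C^{l+1}$. So the bound holds on $[s',s]$, with a larger constant which is independent of $y$. Finitely many steps reach time $0$.

\textit{Step 3:} By Step 2 and (\ref{linear.1}), a subsequence converges as in (i). All derivatives of $h_a$ are bounded on $\Mod \times [-\tau,0]$. Let $Y_a$ be the bounded solution of
\[\partial_t Y_a = \Delta Y_a + \Ric(Y_a) - Z(h_a), \qquad Y_a(-\tau)=0.\]
Since $\partial_t h_a = \Delta_L h_a - \Lie_{Z(h_a)} g$, statement (ii) follows from (\ref{linear.2}). Statement (iii) follows from (\ref{initial}). \\

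The next lemma takes us back from the linearized flow to the defect.

\begin{lemma}
\label{return}
In the situation of Proposition \ref{global}, let $p \in \Mod$ and $r_0=r(p,0)$, and assume that $\tau > 2r_0^2$. Fix a compact, connected, $SO(n)$-invariant smooth domain $\Omega$ containing $B_{g(0)}(p,(L+1)r_0)$. Suppose that, on $\Omega \times [-2r_0^2,0]$,
\[\tilde{h}_a = k_a + \Lie_{Y_a'} g + e_a,\]
where $k_a$ is $SO(n)$-invariant, $Y_a'$ is a smooth time-dependent vector field, and $e_a$ has norm at most $\theta$ in $C^6$ in space and time. Then
\[\limsup_{j \to \infty} \varepsilon_j^{-1} \Def_j(p,0) \leq C\theta,\]
where $C$ depends only on $n$, $p$, and $\Omega$.
\end{lemma}

\textbf{Proof.}
Let $\bar{h}_a$ be the average of $h_a$ over $SO(n)$. Subtracting averages, we may write $h_a-\bar{h}_a = \Lie_{P_a} g + e_a'$, where $P_a$ is a time-dependent vector field and $e_a'=O(\theta)$ in $C^6$. The left hand side solves the linearized flow. By (\ref{linear.1}), we have $\Lie_{\partial_t P_a} g = O(\theta)$ in $C^4$. By Lemma \ref{korn}, $\partial_t P_a$ differs from a Killing field by $O(\theta)$ in $C^5$. The Killing fields are the same at all times, by (M2). Integrating in time therefore gives
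\[h_a' := h_a - \Lie_{P_a(0)} g = \bar{h}_a + O(\theta) \quad \text{in } C^4.\]

Put $X_{a,j}' = X_{a,j} - \varepsilon_j P_a(0)$, so that $\varepsilon_j^{-1} \Lie_{X_{a,j}'} g_j \to h_a'$. Choose constants with $K_a = \sum_{b,d} \gamma_a^{bd} \, [K_b,K_d]$, and put $X_{a,j}'' = \sum_{b,d} \gamma_a^{bd} \, [X_{b,j}',X_{d,j}']$. These fields converge to $K_a$, so they are admissible at $(p,0)$ for large $j$. Moreover,
\[\varepsilon_j^{-1} \Lie_{X_{a,j}''} g_j \to \sum_{b,d} \gamma_a^{bd} \, (\Lie_{K_b} h_d' - \Lie_{K_d} h_b').\]
The invariant terms $\bar{h}_b$, $\bar{h}_d$ do not contribute to this sum. Hence the limit is $O(\theta)$ in $C^3$.

\section{The rate of improvement on a neck}
\label{neck}

\begin{proposition}
\label{neck.improvement}
Given $0<\delta<\delta_0$ and $\theta>0$, there exists $\eta>0$ with the following property. Let $(x,t)$ be a point in a Ricci flow, rescaled so that $\scal(x,t)=1$. Suppose that the flow on $B_{g(t)}(x,\eta^{-1}) \times [t-\eta^{-1},t]$ is $\eta$-close in $C^{[1/\eta]}$ to the shrinking cylinder, and that $\Def \leq A \, \scal^{-\delta}$ on this set. Then $\Def(x,t) \leq \theta A$.
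\end{proposition}

\textbf{Proof.}
Suppose not. Then there are flows $g_j$ converging to the cylinder, with base point $(p,0)$, and numbers $\varepsilon_j>0$, such that $\Def_j \leq 2\varepsilon_j \, \scal^{-\delta}$ on compact sets and $\Def_j(p,0) > \theta\varepsilon_j$. Since $\Def_j(p,0) \to 0$, we have $\varepsilon_j \to 0$. We apply Proposition \ref{global} with a large number $\tau$, and we write $h$ for one of the tensors $\tilde{h}_a$. Then $|h| \leq C\tau^\delta$ at time $-\tau$. All constants below are independent of $\tau$.

\textit{Step 1:} We separate variables. The metric is $\rho^2 g_{S^m} + dz^2$, where $\rho^2 = m(m-1)-2(m-1)t$. Write
\[h = \omega \, g_T + \chi + dz \otimes \sigma + \sigma \otimes dz + \beta \, dz \otimes dz.\]
Here $g_T = \rho^2 g_{S^m}$, while $\chi$ is a tracefree tensor and $\sigma$ is a one-form along the spheres. We have $R*h = \rho^{-2} ((m-1) \, \omega \, g_T-\chi)$. Use an evolving orthonormal frame, and expand each component in eigensections of the rough Laplacian of the unit sphere. By (\ref{lichnerowicz}), a coefficient $a(z,t)$ belonging to the eigenvalue $\mu$ satisfies
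\begin{equation}
\label{mode}
\partial_t a = \partial_z^2 a - 2(m-1) \, \kappa \, \rho^{-2} \, a,
\end{equation}
where
\[2(m-1) \, \kappa = \begin{cases} \mu-2(m-1) & \text{for $\omega$,} \\ \mu+2 & \text{for $\chi$,} \\ \mu & \text{for $\sigma$ and $\beta$.} \end{cases}\]
Equation (\ref{mode}) says that $\rho^{-2\kappa} a$ solves the heat equation on the line. Since $m \geq 4$, Lemma \ref{spectrum} shows that $\kappa \geq \frac{4}{2(m-1)} = \delta_0$ for all modes except possibly the following:
\begin{itemize}
\item[(a)] the constant modes of $\omega$ and $\beta$;
\item[(b)] the modes of $\sigma$ dual to Killing fields on $S^m$;
\item[(c)] the first spherical harmonics in $\omega$, for which $\kappa = -\frac{m-2}{2(m-1)}$, and their differentials in $\sigma$, for which $\kappa = \frac{1}{2(m-1)}$.
\end{itemize}

\textit{Step 2:} Let $h^+$ be the tensor obtained from $h$ by removing the modes (a), (b), and (c). Let $u(z,t)$ be the mean value of $|h^+|^2$ over the sphere at height $z$. Then $u$ is bounded, and
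\[\partial_t u \leq \partial_z^2 u - 4(m-1) \, \delta_0 \, \rho^{-2} \, u.\]
The maximum principle gives $u \leq C\tau^{2\delta-2\delta_0}$ for $t \in [-3,0]$. By interior estimates, $h^+ = O(\tau^{\delta-\delta_0})$ in every $C^l$ norm for $t \in [-2,0]$.

\textit{Step 3:} The modes (a) are $SO(n)$-invariant. The modes (b) are Lie derivatives of the metric, since $\Lie_{v(z,t) K} \, g = \partial_z v \, (dz \otimes K^\flat + K^\flat \otimes dz)$ for $K \in so(n)$. It remains to consider (c). This part of $h$ is a finite sum of terms
\[h^1 = a \, \xi \, g_T + b \, \rho \, (dz \otimes d\xi + d\xi \otimes dz),\]
where $\xi$ is a first spherical harmonic, and $a$ and $b$ solve (\ref{mode}) with the two values of $\kappa$ listed in (c). Let $\nabla^S \xi$ be the gradient of $\xi$ on the unit sphere, and put
\[Y = -\tfrac{1}{2} \, a \, \nabla^S \xi + \big ( \rho b + \tfrac{1}{2} \, \rho^2 \, \partial_z a \big ) \, \xi \, \partial_z.\]
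The Hessian of $\xi$ on the unit sphere is $-\xi \, g_{S^m}$. Hence
\[h^1 - \Lie_Y g = -(2\rho \, \partial_z b + \rho^2 \, \partial_z^2 a) \, \xi \, dz \otimes dz.\]
By the heat kernel estimates on the line, a bounded solution of (\ref{mode}) of size $C\tau^\delta$ at time $-\tau$ has $k$-th $z$-derivative $O(\tau^{\delta-\kappa-k/2})$ for $t \in [-2,0]$. Therefore $\partial_z b$, $\partial_z^2 a$, and all their derivatives are
\[O \big ( \tau^{\delta-\frac{m}{2(m-1)}} \big ) = O(\tau^{\delta-\delta_0}).\]

We conclude that Lemma \ref{return} applies with an error term of size $C\tau^{\delta-\delta_0}$. Thus $\theta \leq C\tau^{\delta-\delta_0}$, which is false for large $\tau$.

\section{Improvement on a cap}
\label{cap}

\begin{proposition}
\label{cap.improvement}
Let $g_j$ converge to the Bryant soliton, let $\varepsilon_j>0$ tend to $0$, and let $0<\delta<\delta_0$. Suppose that there is a constant $C$ such that, on each compact set, $\Def_j \leq C\varepsilon_j f^\delta$ for large $j$. Then $\liminf_{j \to \infty} \varepsilon_j^{-1} \Def_j(p,0)=0$ for every $p \in \Mod$.
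\end{proposition}

\textbf{Proof.}
By (\ref{bryant}), there is a constant $C_0=C_0(n)$ such that $|2 \, R*h| \leq C_0 f^{-1} |h|$ for all symmetric tensors $h$. Let $q = \max \{3,2C_0\}$.

\textit{Step 1:} We first turn the growth bound into a decay bound. For a point $P$ in space-time, let
\[d(P) = \limsup_{j \to \infty, \, P' \to P} \varepsilon_j^{-1} \Def_j(P').\]
By assumption, $d \leq Cf^\delta$. We claim that $d \leq C f^{-q}$ for some other constant $C$.

We may assume that $d$ does not vanish identically. Fix $\delta' \in (\delta,\delta_0)$. For $\alpha>0$, put $w_\alpha = f^{-q}+\alpha f^{\delta'}$ and $G_\alpha = \sup d/w_\alpha \in (0,\infty)$. On each compact set, $\Def_j \leq 2G_\alpha w_\alpha \, \varepsilon_j$ for large $j$. If $f(P') \geq \frac{1}{2} f(P)$, then (\ref{bryant}) gives
\[2 \, w_\alpha(P') \leq C_1 \, w_\alpha(P) \, \Big ( \frac{\scal(P')}{\scal(P)} \Big )^{-\delta'},\]
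where $C_1$ is independent of $\alpha$. Let $\eta$ be the constant in Proposition \ref{neck.improvement} for the exponent $\delta'$ and $\theta = \frac{1}{4C_1}$.

There is a constant $S_0$, independent of $\alpha$, such that the following holds if $f(P) \geq S_0$. First, by (M1), the flows $g_j$ satisfy the closeness assumption of Proposition \ref{neck.improvement} at all points near $P$, for large $j$. Second, $f \geq \frac{1}{2} f(P)$ on the corresponding parabolic neighborhoods, because $|\nabla f| \leq 1$, $\partial_t f \leq 0$, and $r \leq Cf^{\frac{1}{2}}$. Proposition \ref{neck.improvement} now gives $d(P) \leq \frac{1}{2} \, G_\alpha \, w_\alpha(P)$ whenever $f(P) \geq S_0$. It follows that
\[G_\alpha = \sup_{f \leq S_0} d/w_\alpha \leq C S_0^{q+\delta}.\]
The claim follows by letting $\alpha \to 0$.

\textit{Step 2:} By Step 1, we may apply Proposition \ref{global} with $w$ a multiple of $f^{-q}$. Let $h$ be one of the tensors $\tilde{h}_a$, so that $|h| \leq Cf^{-q}$ at time $-\tau$. All constants below are independent of $\tau$.

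The Ricci tensor solves (\ref{lichnerowicz}). Since the sectional curvature is positive, $R*k \geq 0$ whenever $k \geq 0$. Thus the tensor maximum principle applies to (\ref{lichnerowicz}). Using (\ref{bryant}) and $q \geq 2$, we obtain
\[-C \, \Ric \leq h \leq C \, \Ric\]
on $\Mod \times [-\tau,0]$. In the region $f \geq 2(q+1)$, we have
\[(\partial_t-\Delta) f^{-q} = q f^{-q-1} - q(q+1) f^{-q-2} \, |\nabla f|^2 \geq C_0 f^{-q-1}.\]
On the other hand, $(\partial_t-\Delta) |h| \leq C_0 f^{-1} |h|$ in the weak sense. The scalar maximum principle in this region shows that $|h| \leq Cf^{-q}$ on all of $\Mod \times [-\tau,0]$.

\textit{Step 3:} Let $S$ be large. Choose $\lambda$ to be a fixed small multiple of $S^{-2}$, so that $\Ric \geq 2\lambda g$ on $\{f \leq S\}$. We compute
\[(D_t-\Delta-2 \, R \, *) \big ( e^{-2\lambda(t+\tau)} (\Ric-\lambda g) \big ) = 2\lambda^2 e^{-2\lambda(t+\tau)} g \geq 0.\]
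By Step 2, we have $\pm h \leq C \, (\Ric-\lambda g)$ on $\{f \leq S\}$ at time $-\tau$, and $\pm h \leq CS^{2-q} \, \Ric$ on $\{f=S\}$. The tensor maximum principle yields
\[\pm h \leq C \, e^{-2\lambda(t+\tau)} \, (\Ric-\lambda g) + C S^{2-q} \, \Ric\]
on $\{f \leq S\}$. We choose first $S$ and then $\tau$ large. By interior estimates, this makes $h$ as small as we like in $C^6$ on any given compact subset of space-time. The assertion follows from Lemma \ref{return}.

\section{Proof of Theorem \ref{main}}
\label{proof.main}

We consider the two alternatives in Theorem \ref{blowup} separately. The scalar curvature has a positive lower bound, and $|R| \leq C \, \scal$. So it suffices to prove the estimates at points of large scalar curvature.

\begin{proposition}
\label{defect.decay}
Suppose that alternative (ii) of Theorem \ref{blowup} holds, and let $0<\delta<\delta_0$. Then there are constants $Q_0$ and $C$ such that $\Def \leq C \, \scal^{-\delta}$ whenever $\scal \geq Q_0$.
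\end{proposition}

\textbf{Proof.}
By Theorem \ref{blowup}, $\Def \to 0$ as $\scal \to \infty$. Choose $Q_0$ such that $\Def \leq 1$ on $\{\scal \geq Q_0\}$, and suppose that $F = \scal^\delta \, \Def$ is unbounded on this set. Since $F$ is bounded on each compact time interval, there are points $(x_j,t_j)$ with $F(x_j,t_j) \to \infty$ such that $F \leq 2 \, F(x_j,t_j)$ on $\{\scal \geq Q_0, \, t \leq t_j\}$. Then $\scal(x_j,t_j) \to \infty$, and the positive numbers $\varepsilon_j = \Def(x_j,t_j)$ tend to $0$.

Rescale around $(x_j,t_j)$ so that the scalar curvature there is $1$, and pass to a limit. On each compact set, $\Def_j \leq 2\varepsilon_j \, \scal^{-\delta}$ for large $j$. If the limit is the cylinder, Proposition \ref{neck.improvement} with $\theta=\frac{1}{4}$ gives $\varepsilon_j \leq \frac{1}{2} \varepsilon_j$. If it is a Bryant soliton, we rescale by a further constant to normalize it, and Proposition \ref{cap.improvement} gives $\liminf_{j \to \infty} \varepsilon_j^{-1} \Def(x_j,t_j)=0$. Both conclusions are absurd. \\

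\begin{proposition}
\label{curvature.decay}
Under the same assumptions, $\dist(R,\mathcal{S}) \leq C \, \scal^{1-\delta}$.
\end{proposition}

\textbf{Proof.}
Suppose that $\scal^{\delta-1} \dist(R,\mathcal{S}) \to \infty$ along a sequence $(x_j,t_j)$. Rescale, and pass to a limit model with base point $p$. By Proposition \ref{defect.decay}, we have $\Def(x_j,t_j) \leq \varepsilon_j$, where $\varepsilon_j = C \, \scal(x_j,t_j)^{-\delta}$. We will show that the rescaled curvature tensor at $x_j$ has distance $O(\varepsilon_j)$ from $\mathcal{S}$, which is a contradiction.

Let $\mathfrak{g}_j$ be the span of the fields given by Lemma \ref{local}, with the Euclidean norm on the coefficients. For a unit element $X \in \mathfrak{g}_j$, the tensors $\Lie_X g_j$, $\Lie_X R$, and $\nabla(X(\scal))$ are $O(\varepsilon_j)$. Let $A_X$ be the skew part of $\nabla X$ at $x_j$. Then $\nabla X = A_X+O(\varepsilon_j)$, and so, at $x_j$,
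\begin{equation}
\label{hessian}
\nabla^2 \scal(X) - A_X \nabla \scal = O(\varepsilon_j).
\end{equation}
We claim that there are a unit vector $e_j$ at $x_j$ and a subspace $\mathfrak{k}_j \subset \mathfrak{g}_j$ of dimension at least $N-n$ such that
\begin{equation}
\label{isotropy}
X(x_j) = O(\varepsilon_j), \qquad A_X e_j = O(\varepsilon_j)
\end{equation}
for all unit elements $X \in \mathfrak{k}_j$.

\textit{Case 1:} The point $p$ is not the tip of a Bryant soliton. Let $\mathfrak{k}_j$ consist of the fields vanishing at $x_j$. On the Bryant soliton, we take $e_j = \nabla \scal/|\nabla \scal|$ and use (\ref{hessian}) and (M3). On the cylinder, the smallest eigenvalue of the Ricci tensor is simple, and we let $e_j$ be a corresponding eigenvector. Then (\ref{isotropy}) follows from $[A_X,\Ric]=O(\varepsilon_j)$.

\textit{Case 2:} The point $p$ is the tip. Choose $e_j$ so that $\nabla \scal(x_j)$ is a multiple of $e_j$, and let $\mathfrak{k}_j = \{X: A_X e_j=0\}$. The Hessian of the scalar curvature is non-degenerate at the tip, so (\ref{isotropy}) follows from (\ref{hessian}).

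This proves the claim. Now write $R = R_j^0+R_j^1$ at $x_j$, where $R_j^0 \in \mathcal{S}$ is the average of $R$ over the stabilizer $SO(n-1)$ of $e_j$. For a unit element $X \in \mathfrak{k}_j$, the estimate for $\Lie_X R$ and (\ref{isotropy}) give $A_X \cdot R = O(\varepsilon_j)$ and $A_X \cdot R_j^0 = O(\varepsilon_j)$. Hence $A_X \cdot R_j^1=O(\varepsilon_j)$.

Suppose that $|R_j^1|/\varepsilon_j \to \infty$ along a subsequence. Then $R_j^1/|R_j^1|$ subconverges to a non-zero tensor $R^1$ which is orthogonal to all $SO(n-1)$-invariant tensors. A Killing field vanishing at $p$ is determined by its derivative at $p$. So the maps $A_X$, $X \in \mathfrak{k}_j$, subconverge to a subspace of $so(n-1)$ of dimension at least $N-n = \dim so(n-1)-1$, and this subspace annihilates $R^1$. The annihilator of $R^1$ is a subalgebra, and the compact semisimple Lie algebra $so(n-1)$ has no subalgebra of codimension one. Therefore $R^1$ is $SO(n-1)$-invariant, which is impossible. Thus $R_j^1=O(\varepsilon_j)$. \\

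Since $|W| \leq \dist(R,\mathcal{S})$, this proves Theorem \ref{main} under alternative (ii).

To treat alternative (i), we record the evolution equations near constant curvature. Let $\gamma(s)$ be a volume-normalized Ricci flow on a compact manifold of dimension $k \geq 4$, converging smoothly to a metric of constant curvature $1$. Let $E$ be the tracefree Ricci tensor, and let $\eta(s)$ be the $C^1$ norm of $R-\frac{1}{2} \, \gamma \owedge \gamma$. Decomposing Hamilton's equation for the curvature tensor as in \cite{Huisken} or \cite{Bohm-Wilking}, we obtain
\begin{align}
\label{E.equation}
D_s E &= \Delta E - 2E + O(\eta \, |E|), \\
\label{W.equation}
D_s W &= \Delta W - 2(k-1) \, W + O(\eta \, |W| + |E|^2).
\end{align}
The scalar curvature of the corresponding unnormalized flow is $e^{2(k-1)s+o(s)}$.

Suppose now that alternative (i) holds, so that $k=n$. Lemma \ref{spectrum} and the convergence of $\gamma(s)$ imply $\int |\nabla E|^2 \geq (2-o(1)) \int |E|^2$. By (\ref{E.equation}), the $L^2$ norm of $E$ is at most $e^{-4s+o(s)}$. By interior estimates, so is its supremum. Since $2(n-1) \geq 8$, the maximum principle applied to (\ref{W.equation}) gives $|W| \leq e^{-8s+o(s)}$. For the unnormalized flow, this means that
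\[|W| \leq \scal^{1-\frac{4}{n-1}+o(1)}.\]
As $\frac{4}{n-1} > \delta_0$, the proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{optimal}}
\label{proof.optimal}

Let $\xi \neq 0$ be a second spherical harmonic on $S^m$. For small $\varepsilon>0$, let $\gamma(s)$ be the volume-normalized Ricci flow starting from $e^{2\varepsilon\xi} g_{S^m}$, scaled to have the volume of the unit sphere. By \cite{Huisken}, $\gamma(s)$ converges exponentially to a round metric, with constants which are uniform for small $\varepsilon$. By continuous dependence on the initial metric, $\sup \eta$ and $\int_0^\infty \eta \, ds$ tend to $0$ as $\varepsilon \to 0$.

Put
\[I(s) = \int |E|^2, \qquad \mathcal{N}(s) = I(s)^{-1} \int |\nabla E|^2.\]
At $s=0$, the tensor $E$ is a non-zero multiple of $\varepsilon$ times the tracefree Hessian of $\xi$, up to $O(\varepsilon^2)$. Hence $I(0)>0$, and $\mathcal{N}(0) \to 2$ as $\varepsilon \to 0$ by Lemma \ref{spectrum}. The variations of the connection and of the measure are $O(\eta)$. As long as $I>0$, we therefore have
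\[I \, \frac{d\mathcal{N}}{ds} = -2 \int \langle \Delta E+\mathcal{N}E, D_s E \rangle + O(\eta) \, (1+\mathcal{N}) \, I.\]
The tensor $\Delta E+\mathcal{N}E$ is $L^2$-orthogonal to $E$. Using (\ref{E.equation}) and Young's inequality, we obtain
\[\int \langle \Delta E+\mathcal{N}E, D_s E \rangle \geq -C\eta^2 I.\]
Consequently, $\frac{d\mathcal{N}}{ds} \leq C\eta \, (1+\mathcal{N})$. Given $\alpha>0$, it follows that $\mathcal{N} \leq 2+\alpha$ if $\varepsilon$ is small. Then (\ref{E.equation}) gives $\frac{dI}{ds} \geq -(8+4\alpha) \, I$ for small $\varepsilon$. So $I$ stays positive, and $\sup |E| \geq c \, e^{-(4+2\alpha)s}$ for some $c>0$. For the unnormalized flow $\hat{\gamma}(t)$ on $S^m$, this says that
\[\sup |E| \geq \scal^{1-\frac{2+\alpha}{m-1}-o(1)}\]
as $t$ approaches the singular time.

Now consider the Ricci flow $\hat{\gamma}(t)+dz^2$ on $S^m \times S^1$. For small $\varepsilon$, the initial metric is close to the round product, so it has positive isotropic curvature. The Weyl tensor of the product satisfies
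\[W(\partial_z,\cdot,\partial_z,\cdot) = -\frac{1}{n-2} \, E.\]
Given $\delta>\delta_0$, we choose $\alpha$ so that $\frac{2+\alpha}{m-1}<\delta$. Then $\scal^{\delta-1} |W|$ is unbounded, which proves Theorem \ref{optimal}. The fundamental group $\mathbb{Z}$ has no torsion, so these examples satisfy all the assumptions of Theorem \ref{main}.

\appendix

\section{Auxiliary results}

\begin{lemma}
\label{korn}
Let $V$ be a connected domain in a Riemannian manifold, and let $B \subset V$ be a geodesic ball. For each $l \geq 1$ and each vector field $Y$ on $V$,
\[\|Y\|_{C^{l+1}(V)} \leq C \, \big ( \|Y\|_{L^2(B)} + \|\Lie_Y g\|_{C^l(V)} \big ).\]
The constant depends only on $n$, $l$, the geometry of $B$, the intrinsic diameter of $V$, and bounds for the curvature and its derivatives on $V$.
\end{lemma}

\textbf{Proof.}
Put $h=\Lie_Y g$. Commuting derivatives shows that $\nabla_i \nabla_j Y_k$ equals $\frac{1}{2} (\nabla_i h_{jk}+\nabla_j h_{ik}-\nabla_k h_{ij})$ plus a contraction of the curvature tensor with $Y$. By interpolation on $B$, the right hand side of the asserted inequality controls $Y$ and $\nabla Y$ at the center of $B$. Gronwall's inequality along paths then controls them on $V$. Differentiating the identity gives the higher derivatives. \\

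The following facts are part of the description of the spectrum of the sphere in \cite{Boucetta}. They are converted here from the Lichnerowicz Laplacian to the rough Laplacian.

\begin{lemma}
\label{spectrum}
On the unit sphere $S^k$, $k \geq 4$, the operator $\nabla^* \nabla$ has the following spectrum.
\begin{itemize}
\item[(i)] On functions, the eigenvalues are $l(l+k-1)$, $l \geq 0$.
\item[(ii)] On one-forms, the differentials of first spherical harmonics have eigenvalue $1$, and the duals of Killing fields have eigenvalue $k-1$. All other eigenvalues are at least $k+3$.
\item[(iii)] On tracefree symmetric two-tensors, the lowest eigenvalue is $2$. It is attained by the tracefree Hessians of second spherical harmonics.
\end{itemize}
\end{lemma}

\begin{thebibliography}{99}
\bibitem{Bohm-Wilking}
C.~B\"ohm and B.~Wilking, \textit{Manifolds with positive curvature operators are space forms,} Ann. of Math. 167, 1079--1097 (2008)

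\bibitem{Boucetta}
M.~Boucetta, \textit{Spectre des laplaciens de Lichnerowicz sur les sph\`eres et les projectifs r\'eels,} Publ. Mat. 43, 451--483 (1999)

\bibitem{Brendle-soliton}
S.~Brendle, \textit{Rotational symmetry of self-similar solutions to the Ricci flow,} Invent. Math. 194, 731--764 (2013)

\bibitem{Brendle-surgery}
S.~Brendle, \textit{Ricci flow with surgery in higher dimensions,} Ann. of Math. 187, 263--299 (2018)

\bibitem{Brendle-PIC}
S.~Brendle, \textit{Ricci flow with surgery on manifolds with positive isotropic curvature,} Ann. of Math. 190, 465--559 (2019)

\bibitem{Brendle-3D}
S.~Brendle, \textit{Ancient solutions to the Ricci flow in dimension $3$,} Acta Math. 225, 1--102 (2020)

\bibitem{BDNS}
S.~Brendle, P.~Daskalopoulos, K.~Naff, and N.~\v{S}e\v{s}um, \textit{Uniqueness of compact ancient solutions to the higher-dimensional Ricci flow,} J. Reine Angew. Math. 795, 85--138 (2023)

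\bibitem{Brendle-Naff}
S.~Brendle and K.~Naff, \textit{Rotational symmetry of ancient solutions to the Ricci flow in higher dimensions,} Geom. Topol. 27, 153--226 (2023)

\bibitem{Brendle-Schoen}
S.~Brendle and R.~Schoen, \textit{Manifolds with $1/4$-pinched curvature are space forms,} J. Amer. Math. Soc. 22, 287--307 (2009)

\bibitem{Brendle-Tsiamis}
S.~Brendle and R.~Tsiamis, \textit{Ricci flow on manifolds with positive isotropic curvature in all dimensions,} arXiv:2610.02325

\bibitem{Bryant}
R.L.~Bryant, \textit{Ricci flow solitons in dimension three with $SO(3)$-symmetries,} manuscript (2005); for all dimensions, see Chapter 1 of B.~Chow et al., \textit{The Ricci Flow: Techniques and Applications, Part I,} American Mathematical Society (2007)

\bibitem{Chen}
Z.~Chen, \textit{Manifolds with positive isotropic curvature of dimension at least nine,} arXiv:2410.21078

\bibitem{Cho}
J.H.~Cho, \textit{Pinching cones for positive isotropic curvature in dimensions seven and eight,} arXiv:2608.26598

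\bibitem{Huang}
H.~Huang, \textit{Classification of compact manifolds with positive isotropic curvature,} arXiv:2305.18154

\bibitem{Huisken}
G.~Huisken, \textit{Ricci deformation of the metric on a Riemannian manifold,} J. Diff. Geom. 21, 47--62 (1985)

\bibitem{IKS}
J.~Isenberg, D.~Knopf, and N.~\v{S}e\v{s}um, \textit{Ricci flow neckpinches without rotational symmetry,} Comm. Partial Differential Equations 41, 1860--1894 (2016)

\bibitem{Nomizu}
K.~Nomizu, \textit{On local and global existence of Killing vector fields,} Ann. of Math. 72, 105--120 (1960)
\end{thebibliography}
\end{document}
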